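\documentclass[10pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{pro}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{rema}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\E}{\mathbb{E}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\wt}{\widetilde}
\newcommand{\dz}{\,\mathbf{d}^2z}
\newcommand{\tr}{\operatorname{tr}_n}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Prob}{Prob}

\begin{document}

\title{Limiting eigenvalue density of the deformed Ginibre ensemble\\
from two Gaussian integrals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $X_n=A_n+H_n$, where $H_n$ is a complex Ginibre matrix and $A_n$ is an
independent matrix, not necessarily normal. We give a short self-contained
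proof of Sarapin's formula for the limiting eigenvalue density of $X_n$, under
his assumptions on $A_n$. The main step is that, for every matrix $B$, the
random variable $\log|\det(B+H_n)|^2$ is within $O(\log n)$ of
$\sup_{x>0}\{\log\det(BB^*+x)-nx\}$, uniformly in $B$. Each of the two
inequalities comes from an exact Gaussian integral. The same estimate improves
his rate of convergence in the bulk from $n^{-1/2}$ to $n^{-1}\log n$.
\end{abstract}

\section{Introduction}

\subsection{Background}

The deformed Ginibre ensemble consists of the $n\times n$ matrices
\begin{equation}\label{X_n}
X_n=A_n+H_n,
\end{equation}
where the entries $h_{ij}$ of $H_n$ are independent complex Gaussian variables
with
\begin{equation}\label{Eh}
\E\{h_{ij}\}=\E\{h_{ij}^2\}=0,\qquad \E\{|h_{ij}|^2\}=1/n,
\end{equation}
and $A_n$ is deterministic, or random and independent of $H_n$. We study the
distribution of the eigenvalues of $X_n$ as $n\to\infty$.

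For $A_n=0$ the limit is the uniform law on the unit disk \cite{Gin}. Girko
\cite{Gir} proposed to treat more general non-hermitian matrices through the
logarithmic potential $\log|\det(X_n-z)|$. Along these lines Tao and Vu
\cite{TV} proved that the limit exists for a wide class of $A_n$ and does not
depend on the law of the entries of $H_n$. When $A_n$ converges in
$*$-moments, \'Sniady \cite{Sn} identified the limit with the Brown measure of
the sum of the limiting operator and a free circular element. This measure was
computed for a Gaussian normal operator in \cite{BCC}, for self-adjoint
operators in \cite{HZ}, and in general by Zhong \cite{Zho} and by Belinschi,
Yin and Zhong \cite{BYZ}, by means of operator-valued subordination. Sarapin
\cite{Sar} obtained the density without assuming convergence in $*$-moments.
He takes the existence of the limit from \cite{TV} and evaluates a regularized
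density by supersymmetric integration. Removing the regularization then takes
a saddle point analysis in a number of separate regimes.

In this paper we prove the main theorem of \cite{Sar}, together with the
existence of the limit, by estimating $|\det(X_n-z)|$ directly. We do not
study the singular value distribution of $X_n-z$, and there is no limit of a
regularized density to justify. Apart from standard facts of analysis and
linear algebra, no outside result is used.

Several ingredients have precedents. The comparison of a logarithmic
determinant with the logarithm of its second moment is discussed by Fyodorov
and Khoruzhenko \cite{FK}, who also compute regularized inverse determinants
for another ensemble. The work closest in strategy is that of Han and Song
\cite{HS}. They make the comparison rigorous for general variance profiles and
diagonal deformations, and their lower bound rests on a fourth moment estimate
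and a concentration inequality. The second moment formula \eqref{second} below
is classical; see \cite[Section~4.2]{CFG} for a recent comparison of this
moment with a regularized determinant. The Gaussian integral for an inverse
determinant is the commuting half of the supersymmetric method, and spherical
integrals similar to the right side of \eqref{inverse} occur in exact formulas
for eigenvalue densities \cite{MO,Fyo}. The column argument in
Subsection~\ref{s:lower} follows Sankar, Spielman and Teng \cite{SST}. The
step that we have not seen elsewhere is the use of the weighted negative
moment \eqref{inverse}, which gives the matching lower bound in a few lines
and for every deformation.

\subsection{Notation and main results}

We write $\tr=n^{-1}\Tr$, and NCM for the normalized counting measure of
eigenvalues. Let $\mu_n$ be the NCM of $X_n$, let $\mathbf{d}^2z$ be Lebesgue
measure on $\C$, and recall that $\Delta=4\partial_z\partial_{\bar z}$. Put
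\[
Y_0(z)=(A_n-z)(A_n-z)^*,\qquad
L_n(z,x)=\frac1n\log\det\bigl(Y_0(z)+x\bigr).
\]
The hypotheses (C1)--(C4) are those of \cite{Sar}.
\begin{itemize}
\item[(C1)] For almost every $z$, the NCM $\nu_{n,z}$ of $Y_0(z)$ has a
non-random weak limit $\nu_z$.
\end{itemize}
The singular values of $A_n-z$ are $1$-Lipschitz in $z$, so the convergence
extends from a countable dense set to all $z$. This defines $\nu_z$ for every
$z\in\C$. Set
\[
f(z)=\int\lambda^{-1}\,d\nu_z(\lambda)\in(0,\infty],\qquad
\sigma_0=\{z\colon 0\in\supp\nu_z\},
\]
and let $\sigma_\epsilon$ be the $\epsilon$-neighbourhood of $\sigma_0$. We
assume that, for some positive constants
$d,M,d_0,d_1,\varrho_0,\epsilon_0,C(\epsilon)$ and all large $n$, each of the
following inequalities holds with probability at least $1-n^{-1-d}$:
\begin{itemize}
\item[(C2)] $\tr A_nA_n^*<M$;
\item[(C3)] $\sup_{z\notin\sigma_\epsilon}|\tr Y_0(z)^{-1}-f(z)|
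<C(\epsilon)n^{-d_0}$, for each fixed $\epsilon>0$;
\item[(C4)] $\inf_{z\in\sigma_{\epsilon_0}}\tr(Y_0(z)+\varrho_0^2)^{-1}>1+d_1$.
\end{itemize}

\begin{rema}
For random $A_n$ we understand (C1) almost surely. If it holds only in
probability, one passes to subsequences and obtains Theorem~\ref{th:main} with
convergence in probability.
\end{rema}

Define $D=\sigma_0\cup\{z\colon f(z)\ge1\}$ and, for $x>0$,
\[
\G(z,x)=\int\log(\lambda+x)\,d\nu_z(\lambda),\qquad
T_1=\partial_{\bar z}\partial_x\G,\qquad
T_2=x^{-1}\partial_z\partial_{\bar z}\G .
\]
The function $\G$ is smooth by Lemma~\ref{l:smooth}. We can now state
\cite[Theorem~1.1 and Corollary~1.2]{Sar}.

\begin{thm}\label{th:main}
Let $X_n$ be given by \eqref{X_n}, \eqref{Eh}, and assume (C1)--(C4). For
almost every $z\in D$ there is a unique $x_0=x_0(z)>0$ with
$\int(\lambda+x_0^2)^{-1}\,d\nu_z(\lambda)=1$. Almost surely, $\mu_n$ converges
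weakly to the probability measure $\mu$ with density
\begin{equation}\label{rho}
\rho_\mu(z)=\frac1\pi\Bigl(
\frac{|T_1(z,x_0^2)|^2}{\int(\lambda+x_0^2)^{-2}\,d\nu_z(\lambda)}
+x_0^2\,T_2(z,x_0^2)\Bigr)\mathbf 1_D(z).
\end{equation}
In particular, $\int h\,d\mu=\int h\rho_\mu\dz$ for all $h\in C_c^2(\C)$.
\end{thm}

For the rate of convergence we use the additional hypothesis of \cite{Sar}:
\begin{itemize}
\item[(C5)] For each $\kappa>0$ there is $C(\kappa)$ such that
$\sup_{z\in D,\ \kappa\le x\le2}|L_n(z,x)-\G(z,x)|<C(\kappa)n^{-1}$ with
probability $1-O(n^{-1-d})$.
\end{itemize}

\begin{thm}\label{th:rate}
Assume (C1)--(C5), and let $h\in C_c^2(\C)$ be supported in the bulk
$D_+=\{z\colon f(z)>1\}$. Then, for $n\ge2$,
\[
\E\Bigl\{\Bigl|\int h\,d\mu_n-\int h\,d\mu\Bigr|\Bigr\}\le \frac{C\log n}{n}.
\]
\end{thm}

\begin{rema}
The bound in \cite[Theorem~1.3]{Sar} is $Cn^{-1/2}$. There $\{f=1\}$ is
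identified with $\partial D$, so that $D_+$ is the interior of $D$. In
degenerate cases $f$ equals $1$ at an interior point of $D$, as it does at
$z=0$ when $A_n$ is the diagonal matrix of the $n$th roots of unity.
Theorem~\ref{th:main} covers these cases. Theorem~\ref{th:rate} makes no claim
when $\supp h$ contains such a point.
\end{rema}

Section~\ref{s:strategy} reduces Theorem~\ref{th:main} to three propositions,
which are proved in Sections~\ref{s:int}--\ref{s:limit}.
Theorem~\ref{th:rate} is proved in Section~\ref{s:rate}.

\section{Strategy for finding the limiting density}\label{s:strategy}

Since $\Delta\log|z|^2=4\pi\delta_0$, for $h\in C_c^2(\C)$ we have
\begin{equation}\label{potential}
\int h\,d\mu_n=\frac1{4\pi n}\int\Delta h(z)\,\log|\det(X_n-z)|^2\dz .
\end{equation}
The following estimate for the integrand is the core of the proof.

\begin{pro}\label{p:det}
For a fixed complex $n\times n$ matrix $B$ put
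\[
F(B)=\sup_{x>0}\bigl\{\log\det(BB^*+x)-nx\bigr\},\qquad
\Lambda(B)=\log|\det(B+H_n)|^2-F(B).
\]
Then $\E\{e^{|\Lambda(B)|/3}\}\le4n$.
\end{pro}

It allows us to replace $n^{-1}\log|\det(X_n-z)|^2$ in \eqref{potential} by
\[
\Phi_n(z)=n^{-1}F(A_n-z)=\sup_{x>0}\{L_n(z,x)-x\}.
\]
The other two propositions do not involve $H_n$.

\begin{pro}\label{p:dens}
For every matrix $A_n$, the distribution $\frac1{4\pi}\Delta\Phi_n$ is a
function $\rho_n$ with $0\le\rho_n\le1/\pi$.
\end{pro}

\begin{pro}\label{p:limit}
Under (C1)--(C4), the root $x_0(z)$ exists and is unique for almost every
$z\in D$. Almost surely, $\rho_n(z)\to\rho_\mu(z)$ for almost every $z\in\C$.
\end{pro}

The first two propositions describe $\mu_n$ for each $n$, with no assumption
on $A_n$.

\begin{cor}\label{c:finite}
Let $h\in C_c^2(\C)$, $h\not\equiv0$, and put
$R_n(h)=\int h\,d\mu_n-\int h\rho_n\dz$. Then
\[
\E\bigl\{\exp\bigl(n|R_n(h)|/\|\Delta h\|_{L^1}\bigr)\bigr\}\le4n .
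\]
\end{cor}

\begin{proof}
By \eqref{potential} and Proposition~\ref{p:dens},
$nR_n(h)=\frac1{4\pi}\int\Delta h(z)\Lambda(A_n-z)\dz$. Since $4\pi>3$,
Jensen's inequality for the probability density
$|\Delta h|/\|\Delta h\|_{L^1}$ gives
\[
\exp\frac{n|R_n(h)|}{\|\Delta h\|_{L^1}}\le
\int\frac{|\Delta h(z)|}{\|\Delta h\|_{L^1}}\,e^{|\Lambda(A_n-z)|/3}\dz .
\]
Take the expectation given $A_n$ and apply Proposition~\ref{p:det}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
By Corollary~\ref{c:finite}, the probability that
$|R_n(h)|>3\|\Delta h\|_{L^1}n^{-1}\log n$ is at most $4n^{-2}$. Hence
$R_n(h)\to0$ almost surely. Propositions~\ref{p:dens} and \ref{p:limit} and
dominated convergence give $\int h\rho_n\dz\to\int h\rho_\mu\dz$. Thus, almost
surely, $\int h\,d\mu_n\to\int h\rho_\mu\dz$ for all $h$ in a countable
uniformly dense subset of $C_c^2(\C)$.

It remains to check tightness. By Schur's inequality,
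\[
\int|z|^2\,d\mu_n\le\tr X_nX_n^*\le2\tr A_nA_n^*+2\tr H_nH_n^* .
\]
The last trace has mean $1$ and variance $n^{-2}$. By (C2) and the
Borel--Cantelli lemma, the right side is almost surely bounded in $n$.
\end{proof}

\section{Integral representations of two moments of the determinant}
\label{s:int}

In this section we prove Proposition~\ref{p:det}. Write $F=F(B)$,
$\Lambda=\Lambda(B)$ and $Z=B+H_n$. The matrix $Z$ is almost surely
invertible. Let $g\in\C^n$ be independent of $H_n$ with density
$\pi^{-n}e^{-|g|^2}$, and set
\[
Q=1+|Z^{-1}g|^2/n .
\]
Integrals over $\C^n$ are taken with respect to Lebesgue measure.

\begin{lem}\label{l:two}
We have
\begin{align}
\E\{|\det Z|^2\}&=n\int_0^\infty\det(BB^*+x)\,e^{-nx}\,dx,\label{second}\\
\E\{|\det Z|^{-2}Q^{-1}\}&=\pi^{-n}\int_{|w|^2<n}e^{-|Bw|^2}\,dw.
\label{inverse}
\end{align}
\end{lem}

\begin{proof}
For \eqref{second} we may assume that $B=\operatorname{diag}(s_1,\dots,s_n)$
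with $s_j\ge0$, because the law of $H_n$ is invariant under left and right
multiplication by unitary matrices. Then $\det Z$ is the sum of the terms
$\pm\prod_{j\notin S}s_j\prod_{j\in S}h_{j\tau(j)}$ over all
$S\subset\{1,\dots,n\}$ and all permutations $\tau$ of $S$. These terms are
orthogonal in $L^2$, so
\[
\E\{|\det Z|^2\}=\sum_S\frac{|S|!}{n^{|S|}}\prod_{j\notin S}s_j^2 .
\]
Inserting $k!\,n^{-k}=n\int_0^\infty x^ke^{-nx}\,dx$ gives \eqref{second}.

For \eqref{inverse}, first integrate over $g$ and substitute $g=Zv$. The
Jacobian $|\det Z|^2$ cancels the determinant. With $q=1+|v|^2/n$ we get
\[
\E\{|\det Z|^{-2}Q^{-1}\}=\pi^{-n}\int_{\C^n}\E\{e^{-|Zv|^2}\}\,q^{-1}\,dv .
\]
The vector $Zv$ has mean $Bv$ and independent complex Gaussian coordinates of
variance $|v|^2/n$. Therefore $\E\{e^{-|Zv|^2}\}=q^{-n}e^{-|Bv|^2/q}$, and
\[
\E\{|\det Z|^{-2}Q^{-1}\}=\pi^{-n}\int_{\C^n}e^{-|Bv|^2/q}\,q^{-n-1}\,dv .
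\]
The map $v\mapsto w=v/\sqrt q$ is a diffeomorphism of $\C^n$ onto the ball
$\{|w|^2<n\}$. It scales the radial direction by $q^{-3/2}$ and each of the
other $2n-1$ real directions by $q^{-1/2}$. Hence $dw=q^{-n-1}dv$, and
\eqref{inverse} follows.
\end{proof}

\subsection{Upper bound}

Let $\theta=n/(n+1)$. By the definition of $F$,
\[
\det(BB^*+x)\le\theta^{-n}\det(BB^*+\theta x)\le e^{1+F+n\theta x}.
\]
Since $n-n\theta=\theta$, formula \eqref{second} yields
\begin{equation}\label{upper}
\E\{e^{\Lambda}\}\le en\int_0^\infty e^{-\theta x}\,dx=e(n+1).
\end{equation}

\subsection{Lower bound}\label{s:lower}

For any $x>0$ the indicator of $\{|w|^2<n\}$ is at most $e^{x(n-|w|^2)}$. So
the right side of \eqref{inverse} is at most
\[
e^{nx}\pi^{-n}\int_{\C^n}e^{-w^*(B^*B+x)w}\,dw=\frac{e^{nx}}{\det(BB^*+x)} .
\]
The infimum of this expression over $x$ is $e^{-F}$, with the same $F$ as in
the upper bound. Thus
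\begin{equation}\label{lower}
\E\{e^{-\Lambda}Q^{-1}\}\le1 .
\end{equation}

A crude estimate suffices to remove $Q$. Let $v=Z^{-1}g$, let $Z_j$ be the
$j$th column of $Z$, and let $u$ be a unit vector orthogonal to the other
columns and depending only on them. From $Zv=g$ we get $v_j=u^*g/u^*Z_j$.
Condition on the other columns. Then $u^*g$ and $u^*Z_j$ are independent,
$\E\{|u^*g|\}\le1$, and $u^*Z_j$ is a complex Gaussian variable with density
at most $n/\pi$. Hence $\Prob\{|u^*Z_j|^{-1}>t\}\le n/t^2$, and
\[
\E\{|v_j|\}\le\int_0^\infty\min(1,n/t^2)\,dt=2\sqrt n,\qquad
\E\{Q^{1/2}\}\le1+n^{-1/2}\sum_{j=1}^n\E\{|v_j|\}\le2n+1 .
\]
By H\"older's inequality and \eqref{lower},
\[
\E\{e^{-\Lambda/3}\}\le\bigl(\E\{e^{-\Lambda}Q^{-1}\}\bigr)^{1/3}
\bigl(\E\{Q^{1/2}\}\bigr)^{2/3}\le(2n+1)^{2/3}.
\]
Together with \eqref{upper} this gives
\[
\E\{e^{|\Lambda|/3}\}\le\bigl(e(n+1)\bigr)^{1/3}+(2n+1)^{2/3}\le4n,
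\]
which proves Proposition~\ref{p:det}.\qed

\section{Formula for \boldmath{$\rho_n(z)$}}\label{s:formula}

Here we prove Proposition~\ref{p:dens}. The function $L_n$ is smooth on the
open set of $(z,x)\in\C\times\mathbb R$ where $Y_0(z)+x$ is positive definite.
Negative values of $x$ are allowed. On this set write
\[
B=A_n-z,\qquad G=(BB^*+x)^{-1},\qquad \wt G=(B^*B+x)^{-1}.
\]
Then $\partial_xL_n=\tr G$, $\partial_{\bar z}L_n=-\tr GB$ and
$\partial_zG=GB^*G$. Using $B^*GB=1-x\wt G$, we find
\begin{equation}\label{derivs}
\partial_x^2L_n=-\tr G^2,\qquad
\partial_{\bar z}\partial_xL_n=\tr G^2B,\qquad
\partial_z\partial_{\bar z}L_n=x\tr G\wt G .
\end{equation}

For fixed $z$, the function $\tr G$ decreases strictly from $+\infty$ to $0$
on $-\lambda_{\min}(Y_0(z))<x<\infty$. Let $\xi_n(z)\le1$ be the point where
it equals $1$. By the implicit function theorem, $\xi_n$ is smooth on all of
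$\C$ and
\[
\partial_z\xi_n=-\partial_z\partial_xL_n/\partial_x^2L_n .
\]
Since $L_n-x$ is concave in $x$,
\[
\Phi_n(z)=L_n(z,\xi_n^+)-\xi_n^+,\qquad \xi_n^+=\max(\xi_n,0).
\]
The function $\xi_n^+$ is locally Lipschitz, with weak gradient
$\mathbf 1_{\{\xi_n>0\}}\nabla\xi_n$. As $\partial_xL_n(z,\xi_n)=1$, the chain
rule gives $\partial_{\bar z}\Phi_n=(\partial_{\bar z}L_n)(z,\xi_n^+)$. This
is again locally Lipschitz, so in the sense of distributions
\[
\partial_z\partial_{\bar z}\Phi_n=(\partial_z\partial_{\bar z}L_n)(z,\xi_n^+)
+\mathbf 1_{\{\xi_n>0\}}\,(\partial_{\bar z}\partial_xL_n)(z,\xi_n)\,
\partial_z\xi_n .
\]
By \eqref{derivs}, the first term vanishes where $\xi_n^+=0$. Since $L_n$ is
real, we conclude that $\frac1{4\pi}\Delta\Phi_n$ is the function
\begin{equation}\label{rho_n}
\rho_n(z)=\frac1\pi\Bigl(
\frac{|\partial_{\bar z}\partial_xL_n|^2}{-\partial_x^2L_n}
+\partial_z\partial_{\bar z}L_n\Bigr)\Big|_{x=\xi_n(z)}
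\mathbf 1_{\{\xi_n(z)>0\}} .
\end{equation}
Finally, $G$ and $\wt G$ are positive and have the same eigenvalues. The
Cauchy--Schwarz inequality therefore gives
\[
|\tr G^2B|^2\le\tr G^2\cdot\tr BB^*G^2,\qquad 0\le\tr G\wt G\le\tr G^2 .
\]
Where $\xi_n>0$, it follows that
$0\le\pi\rho_n\le\tr(BB^*+\xi_n)G^2=\tr G=1$.\qed

\begin{rema}
The formula for $\Phi_n$ agrees with Zhong's expression \cite{Zho} for the
Fuglede--Kadison determinant of $A_n+c-z$, where $c$ is a free circular
element. Thus $\rho_n$ is the density of the Brown measure of $A_n+c$, for
which the bound $1/\pi$ is due to \cite{BYZ}. We do not use this
interpretation.
\end{rema}

\section{Asymptotic behaviour of \boldmath{$\rho_n(z)$}}\label{s:limit}

We turn to Proposition~\ref{p:limit}. Fix a realization of $(A_n)$ for which
(C1) holds at every $z$, and for which (C2), (C4) and (C3) with
$\epsilon=\epsilon_0/2$ hold for all large $n$. By the Borel--Cantelli lemma,
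almost every realization has these properties.

\subsection{Two preliminary lemmas}

\begin{lem}\label{l:smooth}
The function $\G$ is smooth on $\C\times(0,\infty)$, and $L_n\to\G$ locally
uniformly on this set, together with all derivatives.
\end{lem}

\begin{proof}
By (C2), $\int\lambda\,d\nu_{n,z}\le2M+2|z|^2$. Hence $\log(\lambda+x)$ is
uniformly integrable, and (C1) gives $L_n\to\G$ pointwise. For $y>0$,
\[
L_n(z,y^2)=\frac1n\log\det J,\qquad
J=\begin{pmatrix}y&A_n-z\\-(A_n-z)^*&y\end{pmatrix}.
\]
The matrix $J-y$ is skew-hermitian, so $\|J^{-1}\|\le1/y$. Also, $J$ is affine
in $\Re z,\Im z,y$, with coefficients of norm $1$. Every derivative of order
$k\ge1$ of $L_n(z,y^2)$ in these variables is therefore bounded by
$2(k-1)!\,y^{-k}$. The Arzel\`a--Ascoli theorem completes the proof.
\end{proof}

\begin{lem}\label{l:null}
We have $f>1$ on $\sigma_{\epsilon_0}$, so that $D=\{f\ge1\}$. The set
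$\{f=1\}$ has Lebesgue measure zero.
\end{lem}

\begin{proof}
On $\sigma_{\epsilon_0}$, conditions (C1) and (C4) give
$f(z)\ge\int(\lambda+\varrho_0^2)^{-1}\,d\nu_z(\lambda)\ge1+d_1$.

It remains to study $f$ on the open set
$U=\C\setminus\overline{\sigma_{\epsilon_0/2}}$. By (C3), $U$ contains no
eigenvalue of $A_n$ for large $n$, and $\tr Y_0(z)^{-1}\to f(z)$ uniformly on
$U$. In particular, $f$ is continuous there. The functions
\[
K_n(z,w)=\tr(A_n-z)^{-1}(A_n^*-w)^{-1},\qquad z,\bar w\in U,
\]
are holomorphic in $(z,w)$, and $K_n(z,\bar z)=\tr Y_0(z)^{-1}$. They are
locally uniformly bounded, because
$|K_n(z,w)|^2\le K_n(z,\bar z)K_n(\bar w,w)$. By Montel's theorem, a
subsequence has a holomorphic limit $K$. Hence $f(z)=K(z,\bar z)$ is real
analytic on $U$.

Since $U$ omits the eigenvalues of $A_n$, we have $U\ne\C$. Every component of
$U$ thus has a boundary point in $\overline{\sigma_{\epsilon_0/2}}$, and so it
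meets $\sigma_{\epsilon_0}$, where $f>1$. Consequently $f-1$ does not vanish
identically on any component, and by analyticity its zero set has measure
zero.
\end{proof}

By Lemma~\ref{l:null}, only the following two cases need to be considered.

\subsection{Case $f(z)>1$}

Here $z\in D$. The function
$\partial_x\G(z,x)=\int(\lambda+x)^{-1}\,d\nu_z(\lambda)$ decreases strictly
from $f(z)$ to $0$ on $(0,\infty)$. It therefore equals $1$ at exactly one
point $x=x_0^2$. By Lemma~\ref{l:smooth}, for $0<\eta<x_0^2$ and large $n$,
\[
\partial_xL_n(z,x_0^2-\eta)>1>\partial_xL_n(z,x_0^2+\eta).
\]
Thus $\xi_n(z)\to x_0^2>0$. The same lemma lets us pass to the limit in
\eqref{rho_n}, replacing $L_n$ by $\G$ and $\xi_n$ by $x_0^2$. Since
\[
\partial_{\bar z}\partial_x\G=T_1,\qquad
\partial_z\partial_{\bar z}\G=xT_2,\qquad
-\partial_x^2\G=\int(\lambda+x)^{-2}\,d\nu_z(\lambda)>0,
\]
the limit is \eqref{rho}.

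\subsection{Case $f(z)<1$}

By Lemma~\ref{l:null}, $z\notin D$ and $z\notin\sigma_{\epsilon_0}$. Condition
(C3) then gives $\tr Y_0(z)^{-1}<1$ for large $n$, that is, $\xi_n(z)<0$.
Hence $\rho_n(z)=0=\rho_\mu(z)$. This completes the proof of
Proposition~\ref{p:limit}, and with it the proof of
Theorem~\ref{th:main}.\qed

\section{Rate of convergence}\label{s:rate}

We prove Theorem~\ref{th:rate}. Corollary~\ref{c:finite} and Jensen's
inequality give
\[
\E\{|R_n(h)|\}\le\|\Delta h\|_{L^1}\,\frac{\log(4n)}{n}.
\]
It therefore suffices to show that
$\E\{|\int h(\rho_n-\rho_\mu)\dz|\}=O(n^{-1})$.

The set $D_+$ is open, since $f=\sup_{x>0}\partial_x\G$. For $z\in D_+$ the
supremum $\Phi(z)=\sup_{x>0}\{\G(z,x)-x\}$ is attained at
$x_0^2(z)\in(0,1]$, which is a smooth function of $z$. The chain rule
computation of Section~\ref{s:formula}, applied to $\G$, gives
$\Delta\Phi=4\pi\rho_\mu$ on $D_+$. Hence
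\begin{equation}\label{diff}
\int h(\rho_n-\rho_\mu)\dz=\frac1{4\pi}\int\Delta h\,(\Phi_n-\Phi)\dz .
\end{equation}

Choose $\kappa>0$ with $x_0^2\ge2\kappa$ on $\supp h$. By compactness there is
$c>0$ such that
\[
\G(z,2\kappa)-2\kappa\ge\G(z,\kappa)-\kappa+c,\qquad z\in\supp h .
\]
On the event in (C5), and for large $n$, the same inequality holds for $L_n$
with $c/2$ in place of $c$. By concavity, $\xi_n>\kappa$ on $\supp h$. The
suprema defining $\Phi_n$ and $\Phi$ are then both attained in $[\kappa,1]$,
so $|\Phi_n-\Phi|\le C(\kappa)n^{-1}$ on $\supp h$, and \eqref{diff} is
$O(n^{-1})$. The complementary event has probability $O(n^{-1-d})$. On it the
left side of \eqref{diff} is at most $\|h\|_{L^1}/\pi$ in absolute value,
because both densities take values in $[0,1/\pi]$.\qed

\end{document}
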